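\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{axiom}[subsection]{Axiom}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\hB}{\mathrm{h}\mathbf{B}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\epsilon}

\title{Bicategories and $(\infty,2)$-Categories of Spans via Local Pullbacks}
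\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bicategory, $(\infty,2)$-category, span, pullback, comonad, right fibration}

\begin{document}

\begin{abstract}
An $(\infty,2)$-category, and in particular a bicategory, consists of the spans in an $\infty$-category with pullbacks if and only if its hom-categories have pullbacks which composition preserves, and every arrow is a right adjoint followed by a left adjoint. We also extend to $(\infty,2)$-categories the characterization of spans by Lack, Walters, and Wood, and weaken two of its three hypotheses: left adjoints need only be conservative, and only comonads on the unit object need have Eilenberg-Moore objects.
\end{abstract}

\maketitle

\section{Introduction}

Fix a category $\E$ with pullbacks, but not necessarily with products. Write $(f,S,g)$ for the span with legs $f\colon S\to X$ and $g\colon S\to A$, regarded as an arrow from $X$ to $A$ in $\Span\E$. When $g$ is identified with $(1,S,g)$ it becomes a left adjoint, or \emph{map}, with right adjoint $g^*=(g,S,1)$, and we have
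\[(f,S,g)\cong gf^*.\]
Each hom-category of $\Span\E$ has pullbacks, computed on vertices. The vertex of a composite span is itself a pullback, and limits commute with limits, so composition preserves these pullbacks as a functor of two variables. Thus $\Span\E$ satisfies two axioms which can be asked of any bicategory, or $(\infty,2)$-category, $\bB$.

\begin{axiom}\label{lp}\emph{Local Pullbacks:}\quad
Each $\bB(X,A)$ has pullbacks, and each composition functor $\bB(A,B)\times\bB(X,A)\to\bB(X,B)$ preserves them.
\end{axiom}

\begin{axiom}\label{as}\emph{Arrows are Spans:}\quad
Each arrow of $\bB$ is isomorphic to $gf^*$ for some maps $f$ and $g$.
\end{axiom}

Our first aim is to prove that nothing more is needed. By Theorem~\ref{main}, these axioms hold if and only if $\bB\simeq\Span\E$ for an $\infty$-category $\E$ with pullbacks. Moreover $\E$ is an ordinary category if and only if the identity arrows of $\bB$ are subterminal.

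The result we are improving is due to Lack, Walters, and Wood \cite[Theorem~5.2]{lww}. It says that a bicategory is biequivalent to $\Span\E$, for an ordinary category $\E$ with \emph{finite limits}, if and only if it is cartesian, all of its comonads have Eilenberg-Moore objects, and all of its maps are comonadic. Products in $\E$ are indispensable to that statement. Its proof is also confined to ordinary categories, since it rests on the separability of objects, which in $\Span\E$ says that diagonals are monomorphisms. This fails already when $\E$ is the $\infty$-category of spaces.

Our second aim is to show that their theorem nevertheless holds for $(\infty,2)$-categories, and that two of its hypotheses can be cut down to the following.

\begin{axiom}\label{mc}\emph{Maps are Conservative:}\quad
Postcomposition with any map reflects invertibility of 2-cells.
\end{axiom}

\begin{axiom}\label{ems}\emph{Eilenberg-Moore for Scalars:}\quad
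Each comonad on the unit object $I$ has an Eilenberg-Moore object.
\end{axiom}

This is Theorem~\ref{lex}, which strengthens the theorem of \cite{lww} even for bicategories. It also shows that Local Pullbacks, together with an object behaving like $I$, can replace both cartesianness and the hypothesis on maps. Examples in the last section show that none of the hypotheses can be omitted, and that ``cartesian'' cannot be relaxed to ``precartesian''.

Two characterizations of $\Span\E$ for ordinary $\E$ with pullbacks precede ours. Carboni, Kasangian, and Street \cite{cks} assume Axiom~\ref{as}, the existence of a tabulated arrow for every span of maps, and that 2-cells between maps are unique and invertible. Walker \cite{walker} assumes that the composition functors are familial, a condition akin to Axiom~\ref{lp}, and that each arrow has a universal factorization, subject to a further compatibility axiom. Both therefore postulate a universal property for the factorization $gf^*$, whereas here it is deduced. Double categories of spans in an ordinary category with finite limits are characterized by Aleiferi \cite{aleiferi}, and by Hoshino and Nasu \cite{hn}, who treat relations relative to a factorization system and recover the theorem of \cite{lww}. For $(\infty,2)$-categories, $\Span\E$ is known to have a universal property relative to $\E$ \cite{gr,macpherson,stefanich,cll}, and we shall use it. We know of no earlier characterization intrinsic to $\bB$ in that setting.

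The tool which replaces separability is the observation that every map is a right fibration. For spans this can be found in Street \cite{street}, and fibrations play a related role in \cite{hn}. The work consists in deriving it from each of the two sets of axioms.

\section{Preliminaries}

From now on \emph{category} means $\infty$-category, with limits and fibres understood accordingly \cite{htt}; categories in the classical sense are called \emph{ordinary}. Throughout, $\bB$ is an $(\infty,2)$-category, and a bicategory is the case in which the $\bB(X,A)$ are ordinary. We write $[R,R']$ for the space of 2-cells $R\to R'$, and $\cong$ for an invertible one. The homotopy bicategory $\hB$ is obtained by replacing each $\bB(X,A)$ with its homotopy category. Adjunctions and invertibility in $\bB$ are detected in $\hB$, and equations between 2-cells are to be read there.

\subsection{}\label{adj}
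A map $f$ has a right adjoint $f^*$, with unit $\eta_f$ and counit $\eps_f$. For maps $f$ and $g$, \emph{transposition} gives natural equivalences
\[[gR,W]\simeq[R,g^*W]\qquad\text{and}\qquad[Rf^*,W]\simeq[R,Wf].\]
The maps determine a locally full sub-$(\infty,2)$-category $\Map\bB$. An arrow isomorphic to some $gf^*$ will be called a \emph{span}. If $f$ is a conservative map and $\eps_f$ is invertible, then $f\eta_f$ is invertible by a triangle identity, so that $f$ is an equivalence.

\subsection{}\label{fib}
A functor $L\colon\C\to\D$ is a \emph{right fibration} if each induced functor $\C/c\to\D/Lc$ is an equivalence. We use the following standard properties of such an $L$. It is conservative, and its fibres are spaces. Each morphism $d\to Lc$ lifts to a morphism with codomain $c$. For $c'\to c$ in $\C$ we have
\[\C(x,c')\simeq\C(x,c)\times_{\D(Lx,Lc)}\D(Lx,Lc').\]
A composite $LL'$ is a right fibration if and only if $L'$ is. Finally, $L$ creates limits of weakly contractible shape, so if it has a right adjoint then it is comonadic, by the Barr-Beck-Lurie theorem \cite[Theorem~4.7.3.5]{ha}.

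An arrow $g\colon S\to A$ of $\bB$ will be called a \emph{fibration}, or \emph{comonadic}, if every functor $g\circ-\colon\bB(Z,S)\to\bB(Z,A)$ is a right fibration, or comonadic, respectively.

\begin{lemma}\label{divide}
Let $g$ be a fibration and $l$ a map. If $kl^*\cong gR$, then there is an arrow $h$ with $gh\cong k$ and $hl^*\cong R$.
\end{lemma}

\begin{proof}
The given isomorphism transposes to $k\to gRl$, which lifts to a 2-cell $h\to Rl$ with $gh\cong k$. Transposing back gives $hl^*\to R$. Its composite with $g$ is the given isomorphism, and $g$ is conservative.
\end{proof}

\subsection{}
A \emph{comonad} on $A$ is a coalgebra in the monoidal category $\bB(A,A)$. An \emph{Eilenberg-Moore object} for a comonad $G$ is a comonadic map $g$ together with an isomorphism of comonads $gg^*\cong G$; for bicategories this is the usual notion. A \emph{copointed} arrow is an object of $\bB(A,A)/1_A$.

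\begin{lemma}\label{comonad}
Suppose that $G\leftarrow GH\to H$ is a product diagram in $\V=\bB(A,A)/1_A$ for all copointed $G$ and $H$. Then the forgetful functor from comonads on $A$ to $\V$ is an equivalence.
\end{lemma}

\begin{proof}
Since $1_A$ is the terminal comonad, comonads on $A$ are the same as coalgebras in the monoidal category $\V$. The unit of $\V$ is terminal and its tensor is a product. So $\V$ is a monoid in the category whose objects are categories with finite products and whose morphisms preserve them. That category is semiadditive.

In a cocartesian monoidal category, the forgetful functor from monoids is an equivalence \cite[Proposition~2.4.3.9]{ha}. It follows first that the monoidal structure of $\V$ is the cartesian one, and then, dually, that the forgetful functor from coalgebras in $\V$ is an equivalence.
\end{proof}

\begin{lemma}\label{comfib}
Let $L\colon\C\to\D$ be comonadic with right adjoint $U$, and let $\D$ have a terminal object $\top$. If $W\leftarrow LUW\to LU\top$ is a product diagram for every $W$, then $L$ is a right fibration.
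\end{lemma}

\begin{proof}
As $U\top$ is terminal, $L$ factors as $L'\colon\C\to\D/LU\top$ followed by the forgetful right fibration $L''$. We show that $L'$ is an equivalence. The hypothesis says that $L'U$ is right adjoint to $L''$, with the counit of $L\dashv U$. Hence $L'$ is an equivalence on spaces of morphisms into objects of the form $UW$. Also $L'$ preserves totalizations of $L$-split cosimplicial objects, because $L$ preserves them and $L''$ creates them. Every object of $\C$ is such a totalization of objects $UW$, so $L'$ is fully faithful.

As $L''$ is comonadic, every object of $\D/LU\top$ is the totalization of an $L''$-split cosimplicial object whose terms have the form $L'UW$. This comes from an $L$-split cosimplicial object of $\C$, whose totalization exists and is preserved by $L'$. So $L'$ is essentially surjective.
\end{proof}

\subsection{}
For a category $\E$ with pullbacks, $\Span\E$ has the objects of $\E$, hom-categories $\E/X\times_\E\E/A$, and composition given by pullback. The description in the first paragraph of the Introduction remains valid, and the counit $\eps_f\colon(f,S,f)\to(1,X,1)$ is $f$ itself. The functor $\E\to\Span\E$ identifies $\E(X,A)$ with the full subcategory of spans whose left leg is invertible. See \cite{macpherson,stefanich} for these facts.

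A square of maps $ap\cong br$ satisfies the \emph{Beck condition} if its mate $pr^*\to a^*b$ is invertible. We need the existence part of the universal property of spans; for the classical case see \cite{dpp}.

\begin{theorem}[\cite{gr,macpherson,stefanich}]\label{univ}
Let $\E$ be a category with pullbacks. A functor $\E\to\bB$ which takes all morphisms to maps, and all pullback squares to squares satisfying the Beck condition, extends to a functor of $(\infty,2)$-categories $\Span\E\to\bB$.
\end{theorem}

\section{Local Pullbacks and \'Etale Maps}

We isolate three properties of the maps in $\Span\E$, and show that they follow from Local Pullbacks alone.

\begin{definition}
We say that $\bB$ has \emph{\'etale maps} if
\begin{enumerate}[(E1)]
\item every 2-cell between maps is invertible;
\item every map is a fibration;
\item whenever $g$ and $gh$ are maps, so is $h$.
\end{enumerate}
\end{definition}

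Condition (E1) says that $\Map\bB$ is a category. Its hom-spaces are then full subcategories of the $\bB(X,A)$.

\begin{lemma}\label{spanmap}
Assume \emph{(E1)} and \emph{(E2)}. If $u$, $v$, and $vu^*$ are maps, then $\eps_u$ is invertible and $u$ is an equivalence. Consequently, Arrows are Spans implies \emph{(E3)}.
\end{lemma}

\begin{proof}
Put $w=vu^*$. The identity of $w$ transposes to $\psi\colon v\to wu$, which is invertible by (E1), and $(w\eps_u)(\psi u^*)=1$. So $w\eps_u$ is invertible. Both $w$ and $u$ are conservative, so $\eps_u$ is invertible and $u$ is an equivalence by~\ref{adj}. If now $h\cong bu^*$ is a span and $gh\cong(gb)u^*$ is a map, then $u$ is an equivalence and $h$ is a map.
\end{proof}

\begin{lemma}\label{inter}
Under Local Pullbacks, composition on either side with a fixed arrow preserves pullbacks. Moreover, for 2-cells $R\to R'\colon X\to A$ and $W\to W'\colon A\to B$, the \emph{interchange square}
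\[\xymatrix{WR\ar[r]\ar[d]&WR'\ar[d]\\W'R\ar[r]&W'R'}\]
is a pullback.
\end{lemma}

\begin{proof}
A square with two parallel identity sides is a pullback. So each square in question is the image under composition of a pullback in $\bB(A,B)\times\bB(X,A)$.
\end{proof}

\begin{theorem}\label{etale}
If $\bB$ satisfies Local Pullbacks, then $\bB$ has \'etale maps.
\end{theorem}

\begin{proof}
(E1) Let $\alpha\colon f\to g$ be a 2-cell between maps. Its mate $\alpha^*\colon g^*\to f^*$ satisfies
\[(\alpha^*g)\eta_g=(f^*\alpha)\eta_f\qquad\text{and}\qquad\eps_g(\alpha g^*)=\eps_f(f\alpha^*).\]
The interchange square exhibits $g^*f$ as $g^*g\times_{f^*g}f^*f$. So the first equation gives a 2-cell $\theta\colon1\to g^*f$ with $(g^*\alpha)\theta=\eta_g$ and $(\alpha^*f)\theta=\eta_f$. Put $\beta=(\eps_gf)(g\theta)\colon g\to f$. Then
\begin{align*}
\alpha\beta&=(\eps_gg)(gg^*\alpha)(g\theta)=(\eps_gg)(g\eta_g)=1,\\
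\beta\alpha&=(\eps_gf)(\alpha g^*f)(f\theta)=(\eps_ff)(f\alpha^*f)(f\theta)=(\eps_ff)(f\eta_f)=1.
\end{align*}

(E2) Let $g\colon S\to A$ be a map, and write $L\dashv U$ for the induced adjunction between $\bB(Z,S)$ and $\bB(Z,A)$. The naturality squares of its unit and counit are interchange squares, hence pullbacks. For $R$ in $\bB(Z,S)$, the functor $\bB(Z,S)/R\to\bB(Z,A)/LR$ has a right adjoint sending $W\to LR$ to $R\times_{ULR}UW$; see \cite[Proposition~5.2.5.1]{htt}. The unit of this adjunction at $R'\to R$ is the comparison $R'\to R\times_{ULR}ULR'$, which is invertible. The counit at $W\to LR$ is the top row of
\[\xymatrix{L(R\times_{ULR}UW)\ar[r]\ar[d]&LUW\ar[r]\ar[d]&W\ar[d]\\
LR\ar[r]&LULR\ar[r]&LR.}\]
Both squares are pullbacks by Lemma~\ref{inter}, and the bottom row composes to the identity. So the counit is invertible too, and $L$ is a right fibration.

(E3) Let $h\colon T\to S$ and $g\colon S\to A$, with $g$ and $v=gh$ maps. By (E2) and~\ref{fib}, $h$ is a fibration. Let $\theta\colon hv^*\to g^*$ be the transpose of $\eps_v\colon ghv^*\to1_A$, and form the pullback
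\[\xymatrix{H\ar[r]^{\eps}\ar[d]&1_S\ar[d]^{\eta_g}\\hv^*g\ar[r]_{\theta g}&g^*g}\]
in $\bB(S,S)$. Its left side lifts through $h$ to a 2-cell $h'\to v^*g$, so we may take $H=hh'$. For $R\colon Z\to T$ and $W\colon Z\to S$, consider
\[\xymatrix{[R,h'W]\ar[r]\ar[d]&[hR,hh'W]\ar[r]\ar[d]&[hR,W]\ar[d]\\
[R,v^*gW]\ar[r]&[hR,hv^*gW]\ar[r]&[hR,g^*gW].}\]
The left square is a pullback because $h$ is a fibration, and the right one because $-\circ W$ preserves pullbacks. The bottom composite is an equivalence: by the definition of $\theta$, transposition identifies it with the identity of $[vR,gW]$. Hence the top composite is an equivalence for all $R$ and $W$. This says that $\eps\colon hh'\to1_S$ is the counit of an adjunction $h\dashv h'$.
\end{proof}

\begin{corollary}\label{conseq}
Let $\bB$ satisfy Local Pullbacks, and let $f$ and $g$ be maps.
\begin{enumerate}[$i)$]
\item Every map is comonadic, and every copointed arrow has an essentially unique comonad structure with the given counit.
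\item If $gRf^*$ is a span, then so is $R$.
\item If there is a 2-cell $R\to gf^*$, then $R\cong gGf^*$ with $G$ copointed.
\end{enumerate}
\end{corollary}

\begin{proof}
The first part of $i)$ follows from (E2) and~\ref{fib}. The second follows from Lemma~\ref{comonad}, whose hypothesis is that certain interchange squares are pullbacks.

Reversing the arrows of $\bB$, but not the 2-cells, gives $\bB^{\mathrm{op}}$. This again satisfies Local Pullbacks, has the same spans, and has the arrows $f^*$ as its maps. For $ii)$, Lemma~\ref{divide} and (E3) show that $Rf^*$ is a span, and the same argument in $\bB^{\mathrm{op}}$ shows that $R$ is. For $iii)$, lift $R\to gf^*$ through the right fibration $g\circ-$ to $R'\to f^*$, and lift this through the right fibration $-\circ f^*$ to $G\to1$.
\end{proof}

\begin{proposition}\label{spanok}
Let $\E$ be a category with pullbacks. Then $\Span\E$ satisfies Local Pullbacks and Arrows are Spans, and all of its comonads have Eilenberg-Moore objects. The functor $\E\to\Map\Span\E$ is an equivalence.
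\end{proposition}

\begin{proof}
The two axioms were verified in the Introduction, so $\Span\E$ has \'etale maps. If $(u,S,v)\cong vu^*$ is a map then $\eps_u$ is invertible by Lemma~\ref{spanmap}, which means that $u$ is invertible in $\E$. This proves the last assertion. The slice $\Span\E(A,A)/1_A$ is $\E/A$, so the counit of any comonad $G$ on $A$ is isomorphic to $\eps_k\colon kk^*\to1_A$ for some $k$ in $\E$. By Corollary~\ref{conseq}~$i)$, $G\cong kk^*$ as comonads and $k$ is comonadic.
\end{proof}

\section{Tabulation}

Suppose that $\bB$ has \'etale maps, and put $\E=\Map\bB$. For an arrow $R\colon X\to A$, let $\Cone(T,R)$ be the space of triples consisting of maps $u\colon T\to X$ and $v\colon T\to A$ and a 2-cell $v\to Ru$. It lies over $\E(T,X)\times\E(T,A)$, with fibres $[v,Ru]$. Precomposition makes $\Cone(-,R)$ a presheaf on $\E$. Following \cite{cks,lww}, we call a representing element a \emph{tabulation} of $R$.

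\begin{proposition}\label{tab}
If $\bB$ has \'etale maps, then for any maps $f\colon S\to X$ and $g\colon S\to A$ the triple $(f,g,g\eta_f)$ is a tabulation of $gf^*$.
\end{proposition}

\begin{proof}
The triple induces a morphism $\E(T,S)\to\Cone(T,gf^*)$ over $\E(T,X)\times\E(T,A)$, and we compare fibres over $(u,v)$. The fibre of $\E(T,S)$ is the space of maps $h$ equipped with isomorphisms $gh\cong v$ and $fh\cong u$. By (E3) we may let $h$ range over all arrows. By (E1) we may then replace $fh\cong u$ with an arbitrary 2-cell $fh\to u$, or equivalently with its transpose $h\to f^*u$. This identifies our space with the fibre over $v$ of the composite
\[\bB(T,S)/f^*u\longrightarrow\bB(T,A)/gf^*u\longrightarrow\bB(T,A).\]
The first functor is an equivalence by (E2), and the fibre of the second is $[v,gf^*u]$. The resulting equivalence sends $h$ to
\[v\cong gh\xrightarrow{\ g\eta_fh\ }gf^*fh\cong gf^*u,\]
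so it is the morphism induced by the triple.
\end{proof}

\begin{theorem}\label{embed}
Suppose that $\bB$ has \'etale maps, and that $a^*b$ is a span for all maps $a$ and $b$ with the same codomain. Then $\E=\Map\bB$ has pullbacks, these satisfy the Beck condition, and the inclusion of $\E$ extends to
\[C\colon\Span\E\to\bB.\]
Each functor $\Span\E(X,A)\to\bB(X,A)$ is fully faithful, and its essential image consists of the spans.
\end{theorem}

\begin{proof}
Let $a\colon N\to A$ and $b\colon M\to A$ be maps. A 2-cell $v\to a^*bu$ transposes to a 2-cell $av\to bu$, necessarily invertible, and transposition commutes with precomposition. Thus
\[\Cone(-,a^*b)\simeq\E(-,M)\times_{\E(-,A)}\E(-,N).\]
Choose maps $r$ and $p$ and an isomorphism $\phi\colon pr^*\cong a^*b$. By Proposition~\ref{tab}, the left side is represented by $(r,p,\omega)$, where $\omega\colon p\to a^*br$ is the transpose of $\phi$. So the corresponding square $ap\cong br$ is a pullback. Its mate is $\phi$, so it satisfies the Beck condition. Theorem~\ref{univ} now provides $C$.

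The functor $C$ preserves adjunctions, so it sends $(f,S,g)$ to $gf^*$. This gives the essential image. By Proposition~\ref{spanok} and Theorem~\ref{etale}, $\Span\E$ also has \'etale maps, and $C$ identifies its category of maps with $\E$. For $R=(f,S,g)$, the functor $C$ therefore induces a morphism
\[\Cone(T,R)\to\Cone(T,CR)\]
over $\E(T,X)\times\E(T,A)$, natural in $T$. It carries the tabulation of Proposition~\ref{tab} in $\Span\E$ to the one in $\bB$, so it is an equivalence. Passing to fibres, $C$ gives equivalences $[v,Ru]\simeq[v,(CR)u]$, and these transpose to
\[[vu^*,R]\simeq[C(vu^*),CR].\]
Since every arrow of $\Span\E$ has the form $vu^*$, the proof is complete.
\end{proof}

Eilenberg-Moore objects give an embedding even when not all arrows are spans.

\begin{theorem}\label{sieve}
Suppose that $\bB$ satisfies Local Pullbacks and that its comonads have Eilenberg-Moore objects. Then Theorem~\ref{embed} applies to $\bB$, and any arrow which admits a 2-cell to a span is a span.
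\end{theorem}

\begin{proof}
By Corollary~\ref{conseq}~$i)$ every copointed arrow is a comonad, and hence is isomorphic to $kk^*$ for some map $k$. This applies to $aa^*bb^*$, so $a^*b$ is a span by Corollary~\ref{conseq}~$ii)$. The maps of $\bB$ are \'etale by Theorem~\ref{etale}. If there is a 2-cell $R\to gf^*$, then Corollary~\ref{conseq}~$iii)$ gives $R\cong gkk^*f^*\cong(gk)(fk)^*$.
\end{proof}

\section{Conservative Maps in the Cartesian Case}\label{cart}

We now reach \'etale maps by a second route, which does not assume Local Pullbacks.

\begin{definition}
We call $\bB$ \emph{cartesian} if its hom-categories have finite products and $\hB$ is a cartesian bicategory in the sense of \cite{ckww}.
\end{definition}

For a bicategory this is the usual notion. We recall from \cite{ckww} what we need. The bicategory $\Map\hB$ has finite products, with diagonals $d=d_A$ and maps $t=t_A\colon A\to I$ to the terminal object. These products extend to a symmetric monoidal structure $\ox$ on $\hB$, whose constraints we suppress. In $\hB(X,A)$, the terminal object is $t_A^*t_X$, and binary products are given, naturally in $R$ and $R'$, by
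\begin{equation}\label{meet}
R\wedge R'\cong d_A^*(R\ox R')d_X.
\end{equation}
Finite products in $\bB(X,A)$ are preserved on passing to the homotopy category, so they can be recognized there. In particular $t_X$, $t_A^*$, and $1_I$ are terminal in $\bB(X,I)$, $\bB(I,A)$, and $\bB(I,I)$ respectively. An arrow $I\to I$ is called a \emph{scalar}.

\begin{lemma}\label{scalar}
Let $\bB$ be cartesian and satisfy Eilenberg-Moore for Scalars. For each scalar $K$ there is an object $S$ such that $t_St_S^*\cong K$ and $t_S$ is a fibration.
\end{lemma}

\begin{proof}
For $W\colon Z\to I$, formula \eqref{meet} and the functoriality of $\ox$ give
\[W\wedge Kt_Z\cong d_I^*(1_I\ox K)(W\ox1_I)(1_Z\ox t_Z)d_Z\cong KW\]
in $\hB$, naturally in $K$ and $W$. Naturality with respect to $K\to1_I$ and $W\to t_Z$ shows that
\[W\leftarrow KW\to Kt_Z\]
is a product diagram. Taking $Z=I$, Lemma~\ref{comonad} makes $K$ a comonad. Its Eilenberg-Moore object is a comonadic map $S\to I$, necessarily $t_S$, with $t_St_S^*\cong K$. Lemma~\ref{comfib} applies to $t_S\circ-$ for each $Z$, so $t_S$ is a fibration.
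\end{proof}

\subsection{}\label{dual}
For the rest of this section, $\bB$ is cartesian and Maps are Conservative. By \cite[Proposition~2.3]{lww}, the objects of a cartesian bicategory whose maps are comonadic satisfy the Frobenius law
\[(1\ox d^*)(d\ox1)\cong dd^*\cong(d^*\ox1)(1\ox d).\]
The proof given there uses of comonadicity only that the projections $A\ox A\to A$ are conservative. So the law holds in $\hB$.

As in \cite{ww}, it follows that each object is self-dual. Indeed $c=dt^*$ and $e=td^*$ are symmetric, and
\[(e\ox1)(1\ox c)\cong(t\ox1)dd^*(1\ox t^*)\cong1,\]
and likewise $(1\ox e)(c\ox1)\cong1$. We therefore have equivalences of ordinary categories
\begin{align*}
N&\colon\hB(X,A)\to\hB(I,X\ox A),& N(R)&=(1\ox R)c_X,\\
N'&\colon\hB(X,A)\to\hB(X\ox A,I),& N'(R)&=e_A(R\ox1),
\end{align*}
and an equivalence $R\mapsto R^\circ$ from $\hB(X,A)$ to $\hB(A,X)$ with
\[(1\ox R^\circ)c_A\cong(R\ox1)c_X\qquad\text{and}\qquad e_X(R^\circ\ox1)\cong e_A(1\ox R).\]
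For arbitrary arrows $F\colon S\to X$ and $G\colon S\to A$ these give
\begin{equation}\label{names}
N(GF^\circ)\cong(F\ox G)c_S\qquad\text{and}\qquad N'(F^\circ F)\cong e_X(F\ox F).
\end{equation}
Finally, $t_{X\ox A}N(R)\cong t_ARt_X^*$ naturally in $R$. Since $N$ and $t_{X\ox A}$ are conservative, \emph{precomposition with $t_X^*$ is conservative}.

Call an arrow $h\colon X\to A$ \emph{total} if $t_Ah\cong t_X$. Maps are total. The following converse is a variant of \cite[Theorem~3.11]{ww} and \cite[Lemma~4.5]{lww}.

\begin{proposition}\label{total}
Every 2-cell between total arrows is invertible, and every total arrow $h$ is a map, with $h^*\cong h^\circ$. Hence \emph{(E1)} and \emph{(E3)} hold.
\end{proposition}

\begin{proof}
If $\alpha$ is a 2-cell between total arrows $X\to A$, then $t_A\alpha$ is a morphism between terminal objects. So it is invertible, and so is $\alpha$.

Let $h\colon X\to A$ be total. By \eqref{meet}, the diagonal $h\to h\wedge h$ transposes to a 2-cell $d_Ah\to(h\ox h)d_X$. Its domain and codomain are total, so it is invertible. It also has a mate $hd_X^*\to d_A^*(h\ox h)$. Using \eqref{names} and the terminality of $t_A^*$, we obtain 2-cells
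\begin{gather*}
N(hh^\circ)\cong(h\ox h)d_Xt_X^*\cong d_Aht_X^*\longrightarrow d_At_A^*\cong N(1_A),\\
N'(1_X)\cong t_Xd_X^*\cong t_Ahd_X^*\longrightarrow t_Ad_A^*(h\ox h)\cong N'(h^\circ h).
\end{gather*}
These come from 2-cells $\eps\colon hh^\circ\to1_A$ and $\eta\colon1_X\to h^\circ h$.

Every endomorphism of $h$ is invertible, and hence so is every endomorphism of $h^\circ$. In particular $\phi=(\eps h)(h\eta)$ is invertible. After replacing $\eta$ with $(h^\circ\phi^{-1})\eta$ we have $(\eps h)(h\eta)=1$. By a well-known calculation of Par\'e, this equation makes $(h^\circ\eps)(\eta h^\circ)$ idempotent. Being invertible, it is the identity, and $h\dashv h^\circ$.

Condition (E1) is now clear. For (E3), if $g$ and $gh$ are maps then $th\cong tgh\cong t$, so $h$ is total.
\end{proof}

\begin{theorem}\label{cartspan}
If $\bB$ is cartesian and satisfies Maps are Conservative and Eilenberg-Moore for Scalars, then $\bB$ has \'etale maps and satisfies Arrows are Spans.
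\end{theorem}

\begin{proof}
For \'etale maps, only (E2) remains. Given $A$, apply Lemma~\ref{scalar} to find $S$ with $t_S$ a fibration and $t_At_A^*\cong t_St_S^*$. Lemma~\ref{divide} gives $h\colon A\to S$ with
\[t_Sh\cong t_A\qquad\text{and}\qquad ht_A^*\cong t_S^*.\]
By Proposition~\ref{total}, $h$ is a map. We have $hh^*t_S^*\cong ht_A^*\cong t_S^*$, so $\eps_ht_S^*$ is a morphism between terminal objects and is invertible. By~\ref{dual}, $\eps_h$ is invertible, and by~\ref{adj}, $h$ is an equivalence. Thus $t_A$ is a fibration for every $A$. Any map $g\colon X\to A$ satisfies $t_Ag\cong t_X$, so it too is a fibration by~\ref{fib}.

Now let $R\colon X\to A$ be any arrow. As in \cite{hn}, we first move it to one side, considering $N(R)\colon I\to X\ox A$. Choose $S$ with $t_St_S^*\cong t_{X\ox A}N(R)$. Since $t_{X\ox A}$ is a fibration, Lemma~\ref{divide} gives a total arrow $h\colon S\to X\ox A$ with $ht_S^*\cong N(R)$. This $h$ is a map, so $h\cong(f\ox g)d_S$ for maps $f$ and $g$. By \eqref{names},
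\[N(R)\cong(f\ox g)c_S\cong N(gf^\circ),\]
and therefore $R\cong gf^\circ\cong gf^*$.
\end{proof}

\section{Characterization of Spans}

\begin{theorem}\label{main}
The following conditions on an $(\infty,2)$-category $\bB$ are equivalent.
\begin{enumerate}[$i)$]
\item $\bB\simeq\Span\E$ for some category $\E$ with pullbacks.
\item $\bB$ satisfies Local Pullbacks and Arrows are Spans.
\item $\bB$ satisfies Local Pullbacks, its comonads have Eilenberg-Moore objects, and each of its arrows admits a 2-cell to a span.
\item The 2-cells between maps are invertible, the maps are fibrations, and Arrows are Spans.
\item $\Map\bB$ is a category with pullbacks, these satisfy the Beck condition, and $C\colon\Span\Map\bB\to\bB$ is an equivalence.
\end{enumerate}
When they hold, $\E\simeq\Map\bB$, and $\E$ is ordinary if and only if each $1_A$ is subterminal in $\bB(A,A)$.
\end{theorem}

\begin{proof}
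$[i)\Rightarrow iii)]$ is Proposition~\ref{spanok}, which also gives $\E\simeq\Map\bB$.

$[iii)\Rightarrow ii)]$ is Theorem~\ref{sieve}.

$[ii)\Rightarrow iv)]$ is Theorem~\ref{etale}.

$[iv)\Rightarrow v)]$ By Lemma~\ref{spanmap}, $\bB$ has \'etale maps. By Theorem~\ref{embed}, $C$ exists and is an equivalence on hom-categories. It is the identity on objects.

$[v)\Rightarrow i)]$ is immediate.

If $\E$ is ordinary, then a span has at most one morphism to $(1,A,1)$. Conversely, suppose that $1_A$ is subterminal. For maps $f,g\colon X\to A$ the space $[f,g]\simeq[fg^*,1_A]$ is empty or contractible, so $\E(X,A)$ is equivalent to a set.
\end{proof}

\begin{theorem}\label{lex}
The following conditions on an $(\infty,2)$-category $\bB$ are equivalent.
\begin{enumerate}[$i)$]
\item $\bB\simeq\Span\E$ for some category $\E$ with finite limits.
\item $\bB$ is cartesian, its comonads have Eilenberg-Moore objects, and its maps are comonadic.
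\item $\bB$ is cartesian, the comonads on $I$ have Eilenberg-Moore objects, and Maps are Conservative.
\item $\bB$ satisfies Local Pullbacks, and there is an object $I$ such that $1_I$ is terminal in $\bB(I,I)$, every object admits a map to $I$, and the comonads on $I$ have Eilenberg-Moore objects.
\end{enumerate}
When they hold, $\E\simeq\bB(I,I)$. In particular $\E$ is ordinary if $\bB$ is a bicategory.
\end{theorem}

\begin{proof}
$[i)\Rightarrow ii)]$ That $\Span\E$ is cartesian is seen as in \cite[Section~1]{lww}. Its category of maps $\E$ and its hom-categories $\E/(X\times A)$ have finite products. The tensor of two spans is their componentwise product. The identity span on $1$ is terminal, and the constraints of the tensor are invertible because products commute with pullbacks. The other two assertions are in Proposition~\ref{spanok} and Corollary~\ref{conseq}~$i)$.

$[ii)\Rightarrow iii)]$ Comonadic functors are conservative.

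$[iii)\Rightarrow i)]$ By Theorems~\ref{cartspan} and~\ref{main}, $\bB\simeq\Span\E$ where $\E=\Map\bB$ has pullbacks. Each $\E(X,I)$ is the full subcategory of terminal objects of $\bB(X,I)$, so it is contractible. Thus $\E$ has a terminal object, and hence finite limits.

$[i)\Rightarrow iv)]$ Take $I$ to be terminal in $\E$, so that $\bB(I,I)\simeq\E$, and use Proposition~\ref{spanok}.

$[iv)\Rightarrow i)]$ Every arrow $I\to I$ is copointed, hence is a comonad by Corollary~\ref{conseq}~$i)$, hence is a span. Given $R\colon X\to A$, choose maps $f\colon X\to I$ and $g\colon A\to I$. Then $gRf^*$ is a span, and so is $R$ by Corollary~\ref{conseq}~$ii)$. Theorem~\ref{main} gives $\bB\simeq\Span\E$ with $\E=\Map\bB$. For maps $f,f'\colon X\to I$ the space $[f,f']\simeq[f{f'}^*,1_I]$ is contractible. So the nonempty space $\E(X,I)$ is contractible, and $I$ is terminal in $\E$.
\end{proof}

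\begin{remark}
For bicategories, the equivalence of $i)$ and $ii)$, together with Theorem~\ref{main}~$v)$, is \cite[Theorem~5.2]{lww}. The first two requirements on $I$ in $iv)$ are modelled on the units of allegories \cite{fs}.
\end{remark}

\section{Independence of the Axioms}

All of the following examples are bicategories. Except for the last, none has the form $\Span\E$.

\begin{example}
The bicategory of sets and relations is cartesian, its arrows are spans, and its comonads have Eilenberg-Moore objects. The map $2\to1$ is not conservative. So Local Pullbacks cannot be omitted from Theorems~\ref{main} and~\ref{lex}, nor Maps are Conservative from Theorem~\ref{lex}~$iii)$.
\end{example}

\begin{example}
Take the full subbicategory of $\Span\Set$ on a one-element set. It is cartesian and satisfies Local Pullbacks. Up to isomorphism its only map is the identity, and every arrow has a 2-cell to the identity. A two-element set, viewed as an arrow, is not of the form $gf^*$. So neither Arrows are Spans nor the Eilenberg-Moore hypotheses can be omitted.
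\end{example}

\begin{example}
Regard the monoid $(\mathbb N,+)$ as a one-object bicategory with only identity 2-cells. It satisfies Local Pullbacks, and the identity is its only map and its only comonad. So the last clause of Theorem~\ref{main}~$iii)$ cannot be omitted.
\end{example}

\begin{example}
Take one object, one arrow, and the monoid $(\mathbb N,+)$ of 2-cells. The hom-category has pullbacks, given by maxima, and composition preserves them in each variable separately. The one arrow is a map and a fibration, but it has non-invertible endomorphisms. So preservation in both variables at once is essential in Local Pullbacks, and the first clause of Theorem~\ref{main}~$iv)$ cannot be omitted.
\end{example}

\begin{example}
Let $\Gamma$ be a nontrivial group. Take $\Gamma$-sets as objects, spans of $\Gamma$-sets as arrows, and all morphisms of the underlying spans of sets as 2-cells. The forgetful homomorphism to $\Span\Set$ is locally fully faithful. It follows that the maps are the equivariant functions, that they are conservative, and that the bicategory is cartesian. Every arrow is a span. There are 2-cells $1_I\to t_\Gamma t_\Gamma^*$ but no maps $I\to\Gamma$, so Proposition~\ref{tab} fails. Thus Eilenberg-Moore for Scalars cannot be replaced by Arrows are Spans in Theorem~\ref{lex}~$iii)$, and ``fibrations'' cannot be replaced by ``conservative'' in Theorem~\ref{main}~$iv)$.
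\end{example}

\begin{example}
Take two objects $\emptyset$ and $I$. Let $\bB(I,I)$ be the ordered monoid $\{0<a<1\}$ with $0$ absorbing and $aa=0$. Let the other three hom-categories be trivial, with the composite $I\to\emptyset\to I$ equal to $0$. The only map other than the identities is $\emptyset\to I$. Hence $\Map\bB$ and the hom-categories have finite products, which is to say that $\bB$ is \emph{precartesian} \cite{ckww}. The only comonad other than the identities is $0$, and $\emptyset\to I$ is its Eilenberg-Moore object. So all comonads have Eilenberg-Moore objects and all maps are comonadic, yet $a$ is not a span. Thus ``cartesian'' cannot be weakened to ``precartesian'', even in Theorem~\ref{lex}~$ii)$.
\end{example}

\begin{example}
Take one object, one arrow, and a nontrivial abelian group $\Gamma$ of 2-cells. This bicategory satisfies Local Pullbacks and Arrows are Spans. It is $\Span\E$ for the $\infty$-groupoid $\E=K(\Gamma,2)$, and not for any ordinary category. So, in the absence of a terminal object, $\infty$-categories arise even when $\bB$ is a bicategory, and the subterminality condition of Theorem~\ref{main} is needed to exclude them.
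\end{example}

\end{document}
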